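\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\llbr}{[\negthinspace[}
\newcommand{\rrbr}{]\negthinspace]}
\newcommand{\llpa}{(\negthinspace(}
\newcommand{\rrpa}{)\negthinspace)}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}_k^{\hat{\mu}}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
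\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{subsection}

\begin{document}
\title[Birational invariance without weak factorization]{Birational invariance of motivic zeta functions without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lunardon and Nicaise have shown that birational smooth and proper $k\llpa t\rrpa$-varieties with trivial canonical bundle have the same motivic zeta function, once the elements $1-\LL^{-m}$ are inverted. We give a short proof of their theorem, in the same generality, that uses only the definition of the zeta function and Hironaka's resolution of singularities. Weak factorization and logarithmic geometry are replaced by one observation: taking a product with the affine line shows that a certain generating series has no pole at $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
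Batyrev \cite{batyrev} and Kontsevich compared birational Calabi-Yau varieties by computing their volumes on a common resolution. Their arguments rest on the principle that a subvariety of smaller dimension is negligible, because the volumes of its neighbourhoods tend to zero. Lunardon and Nicaise obtained an analogous comparison for degenerations, in terms of the motivic zeta function $Z_{X,\omega}(T)$ of a variety $X$ with a volume form $\omega$ over $K=k\llpa t\rrpa$, where $k$ is any field of characteristic zero. Their main result (Corollary 2.4.5 in \cite{LuNi}) is the following.

\begin{theorem*}
Let $f\colon X'\dashrightarrow X$ be a birational map between connected smooth and proper $K$-schemes, and let $\omega$ and $\omega'$ be volume forms on $X$ and $X'$ such that $f^*\omega=\omega'$. Then $Z_{X,\omega}(T)=Z_{X',\omega'}(T)$ in the ring
$$\cR=\cM\llbr T\rrbr\left[\frac{1}{1-\LL^{-m}}\right]_{m>0}.$$
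\end{theorem*}

A limit argument does not give this statement: the ring $\cM$ is not completed, and a single product of elements $1-\LL^{-m}$ has to annihilate all the coefficients of the difference. The proof in \cite{LuNi} constructs a zeta function for canonical forms with zeros. It shows that this function is well defined by combining weak factorization for quasi-excellent schemes \cite{AbTe} with an extension of the logarithmic calculations in \cite{BuNi}.

In this paper, we replace the limit by the evaluation of a polynomial. Let $U$ be a common dense open subscheme of $X$ and $X'$, and let $\fa$ be the ideal of $X\setminus U$. We fix one coefficient $v_0$ of the zeta function; it is the volume of $X$ over a ramified extension of $K$. Let $v_m$ be the volume of the locus where $\fa$ has order at least $m$, and set $G(u)=\sum_{m\geq 0}(v_m-v_{m+1})u^m$. The usual computation on a common resolution shows that $G(u)$ is rational, and that its value at $u=1$ is the same for $X$ and $X'$ (Proposition \ref{prop:rat}). The issue is to prove that this value is $v_0$; in other words, that $\sum v_mu^m$ has no pole at $u=1$. For this, we apply the {\em same} computation to the ideal $\fa+(y)$ on $X\times\A^1$, where $y$ is the coordinate on $\A^1$. This rescales $v_m$ by $\LL^{1-m}$, and an inequality between the numerical data of a resolution then excludes the pole (Proposition \ref{prop:value}). All denominators come from three resolutions over $k\llbr t\rrbr$, so that they are the same for every coefficient of the zeta function.

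Besides Nagata's compactification theorem, we quote two results, both of which are also used in \cite{LuNi}: the fact that the motivic integral of a volume form is well defined (Theorem \ref{thm:int}), and resolution of singularities (Theorem \ref{thm:hironaka}). We only integrate forms without zeros, and we do not reconstruct the more general zeta functions of \cite{LuNi}. They enter the applications in Sections 3 and 4 of that paper only through the Main Theorem.

Several ingredients are classical. The finite additivity in Section \ref{ss:meas} goes back to Loeser and Sebag \cite{LoSe}. The series $G(u)$ is a variant of the motivic Igusa zeta function of Denef and Loeser \cite{DL}, which was studied over $k\llbr t\rrbr$ by Sebag \cite{sebag}. Section \ref{sec:rat} follows the method of these papers and of \cite{NiSe}; we give full proofs in order to include the group action. Blowing up $\fa+(y)$ is the deformation to the normal cone, which is also the first step in the construction of birational cobordisms in \cite{AKMW}. Finally, Lemma \ref{lemm:ineq} reflects the familiar fact that adding a variable to an ideal raises its log canonical threshold by one; the relation between this threshold and the size of $v_m$ is due to Musta\c{t}\u{a} \cite{mustata}.

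\subsection*{Notations}
Throughout, $k$ is a field of characteristic zero with algebraic closure $k^a$, and $K$ is the fraction field of $R=k\llbr t\rrbr$. For $n>0$, the ring $R(n)=k\llbr t^{1/n}\rrbr$ and its fraction field $K(n)$ carry the action $t^{1/n}\mapsto\zeta^{-1}t^{1/n}$ of the group scheme $\mu_n$. Whenever $n$ is fixed, we abbreviate
$$\pi=t^{1/n},\qquad S=R(n)\otimes_kk^a,\qquad F=S[1/\pi].$$
Thus $S$ is a henselian discrete valuation ring with uniformizer $\pi$ and residue field $k^a$. If $\fa$ is a coherent ideal on an $R$-scheme $\cX$, then $\ord_{\fa}\colon\cX(S)\to\Z_{\geq0}\cup\{\infty\}$ sends a point to the $\pi$-adic order of the pullback of $\fa$. For an effective Cartier divisor $D$, we write $\ord_D$ for the function attached to its ideal.

The ring $\cM$ is the Grothendieck ring of $k$-varieties with a good action of $\hat{\mu}=\varprojlim\mu_n$, localized at $\LL=[\A^1_k]$; see Section 2.1 in \cite{LuNi}. Apart from the scissor relations, our calculations only use that $\A^1_k$ has class $\LL$ for every linear action, so that the complement $\Gm$ of the origin has class $\LL-1$. A {\em volume form} is a differential form of top degree without zeros or poles.

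\section{Motivic volumes}\label{sec:vol}
In this section, $V$ is a connected smooth separated $K$-scheme of finite type, $\omega$ is a volume form on $V$, and $n$ is a positive integer.

\subsection{The motivic zeta function}
A {\em model} of $V$ is a flat separated $R$-scheme $\cX$ of finite type with generic fiber $V$. We view $\cX(S)$ as a subset of $V(F)$. An {\em equivariant N\'eron smoothening} of $\cX$ over $R(n)$, or {\em smoothening} for short, is an equivariant morphism $h\colon\cV\to\cX\otimes_RR(n)$ that is an isomorphism on generic fibers and a bijection on $S$-points, where $\cV$ is a smooth separated $R(n)$-scheme of finite type with a good $\mu_n$-action. For $c\in\Z$, let $\cV_k^{(c)}$ be the union of the connected components of the special fiber $\cV_k$ along which $\pi^{-c}\omega$ generates the relative canonical bundle.

\begin{theorem}\label{thm:int}
Every model $\cX$ of $V$ has a smoothening $h\colon\cV\to\cX\otimes_RR(n)$, and the element $\sum_{c\in\Z}[\cV_k^{(c)}]\LL^{-c}$ of $\cM$ does not depend on $h$.
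\end{theorem}
\begin{proof}
This is the construction of the equivariant motivic integral; see Section 7.2 in \cite{BuNi}. It is based on \cite{hartmann}, where $k$ contains all roots of unity. A detailed treatment for group schemes over arbitrary $k$ is given in \cite{LeNg}.
\end{proof}

Note that this theorem only concerns modifications of the special fiber. When $V$ and $\cX$ are proper, the element in Theorem \ref{thm:int} is, by definition, the coefficient of $T^n$ in the {\em motivic zeta function} $Z_{V,\omega}(T)\in\cM\llbr T\rrbr$. The constant term of this series is zero.

\subsection{Measurable sets}\label{ss:meas}
\begin{definition}
Let $\cX$ be a model of $V$. The {\em tube} of a constructible subset $C$ of $\cX_k$ is the set $]C[$ of points in $\cX(S)$ whose reduction lies in $C$. Given a smoothening $h\colon\cV\to\cX\otimes_RR(n)$, we set
\begin{equation}\label{eq:vol}
\vol(\,]C[\,)=\sum_{c\in\Z}[\cV_k^{(c)}\cap h^{-1}(C)]\LL^{-c}\quad\in\cM.
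\end{equation}
A subset of $V(F)$ is {\em measurable} if it is a tube in some model of $V$.
\end{definition}

\begin{prop}\label{prop:vol}
The following properties hold.
\begin{enumerate}
\item\label{it:add} Finite unions and differences of measurable sets are measurable, and $\vol$ is a well-defined, finitely additive function on measurable sets.
\item\label{it:open} If $U$ is a dense open subscheme of $V$, then a measurable subset of $U(F)$ is measurable in $V(F)$, with the same volume.
\item\label{it:ideal} If $\fa$ is a coherent ideal on a model $\cX$ and $m\geq0$, then the subset $\{\ord_{\fa}\geq m\}$ of $\cX(S)$ is measurable.
\item\label{it:prod} If $A\subset V(F)$ is measurable and $m\geq0$, then $A\times\pi^mS$ is measurable in $(V\times_K\A^1_K)(F)$. Its volume with respect to $\omega\wedge dy$ is $\LL^{1-m}\vol(A)$.
\end{enumerate}
\end{prop}
\begin{proof}
\eqref{it:add} The sum in \eqref{eq:vol} is independent of $h$. For open $C$, this is Theorem \ref{thm:int} applied to the open subscheme $V\cup C$ of $\cX$, and the general case follows from the scissor relations. Neither the tube nor the sum changes if we embed $\cX$ as an open subscheme in a larger model, because smoothenings can be restricted. They are also unchanged if we pull back $C$ to a model that is proper over $\cX$, because a smoothening of such a model is a smoothening of $\cX$.

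Given two models $\cX_1$ and $\cX_2$, choose compactifications over $R$, let $\Gamma$ be the schematic closure of $V$ in their product, and let $\Gamma_i\subset\Gamma$ be the inverse image of $\cX_i$. Then $\Gamma_i$ is a model of $V$ that is proper over $\cX_i$ and open in the model $\Gamma_1\cup\Gamma_2$. Thus any two tubes can be moved to the same model, and measured on the same smoothening. There, the set $h^{-1}(C)$ is determined by $]C[$, because $\cV(S)\to\cV_k(k^a)$ is surjective by Hensel's lemma. All the assertions follow.

\eqref{it:open} Glue $V$ to a model of $U$, and $V\otimes_KK(n)$ to its smoothening, along the generic fibers. This affects neither the special fibers nor the $S$-points.

\eqref{it:ideal} This is the set of $S$-points of the model $\Spec_{\cX}\cO_{\cX}[\fa^n/t^m]$, where the algebra is taken inside $\cO_{\cX}[1/t]$.

\eqref{it:prod} If $\cV$ is a smoothening of $\cX$, then $\cV\times_{R(n)}\Spec R(n)[y/\pi^m]$ is a smoothening of $\cX\times_R\Spec R[y,y^n/t^m]$. Its special fiber is $\cV_k\times_k\A^1_k$, with a linear action on the second factor, and $\omega\wedge dy$ has order $c+m$ along $\cV_k^{(c)}\times_k\A^1_k$.
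\end{proof}

\section{Generating series of contact orders}\label{sec:rat}
In this section, $U$ is a connected smooth separated $K$-scheme of finite type and of dimension $d$, and $\omega$ is a volume form on $U$.

\subsection{Snc-extensions}
An {\em snc-extension} of $U$ is an integral regular separated $R$-scheme $\cY$ of finite type that contains $U$ as the complement of a strict normal crossings divisor. We do not require $\cY$ to be proper.

\begin{theorem}[Hironaka]\label{thm:hironaka}
Let $\Gamma$ be an integral separated $R$-scheme of finite type that contains $U$ as an open subscheme, and let $\fa$ be a coherent ideal on $\Gamma$ whose restriction to $U$ is the unit ideal. Then there are an snc-extension $\cY$ of $U$ and a proper morphism $\cY\to\Gamma$, which is an isomorphism over $U$, such that $\fa\cO_{\cY}$ is invertible.
\end{theorem}
\begin{proof}
Blow up $\fa$, resolve the singularities, and make the complement of $U$ into a strict normal crossings divisor, by Main Theorems I and II in \cite{hironaka}. These apply to schemes of finite type over $R$.
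\end{proof}

We fix an snc-extension $\cY$ of $U$, and let $E_i$, $i\in I$, be the prime components of $\cY\setminus U$. Write $\cY_k=\sum_{i\in I}N_iE_i$. We call $i$ {\em vertical} if $N_i>0$ and {\em horizontal} if $N_i=0$, and we split every subset $J$ of $I$ accordingly as $J_v\sqcup J_h$. For $i\in I_h$, we set
$$\nu_i=1+(\text{order of $\omega$ along the divisor $E_i\cap\cY_K$ on $\cY_K$}).$$

\subsection{Rationality}
\begin{lemma}\label{lemm:local}
There is a finite partition of $\cY_k$ into locally closed subsets $C$ with the following properties. The set $J=\{i\in I\,|\,p\in E_i\}$ is the same for all $p\in C$. For every $n>0$ and every $e\in\Z_{>0}^J$ with $\sum_{j\in J}N_je_j=n$, the set
$$A(C,e)=\{x\in\,]C[\ \,|\,\ord_{E_j}(x)=e_j\text{ for all }j\in J\}$$
is measurable in $U(F)$, and
$$\vol A(C,e)=\gamma(C,e_v)\prod_{j\in J_h}\LL^{-\nu_je_j},$$
where $\gamma(C,e_v)\in\cM$ only depends on $C$ and on $e_v=(e_j)_{j\in J_v}$.
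\end{lemma}
\begin{proof}
Let $p$ be a closed point of $\cY_k$, and let $J$ index the components $E_j$ through $p$. By quasi-compactness of the strata of $\sum_iE_i$, it suffices to find an affine neighbourhood $\Spec\cO$ of $p$, meeting no other component, such that the conclusion holds for every locally closed subset $C$ of $\Spec\cO\cap\bigcap_{j\in J}E_j$.

\medskip{\em Step 1: local coordinates.} Choose a regular system of parameters at $p$ consisting of equations $x_j$ for the divisors $E_j$, $j\in J$, and $d+1-|J|$ further functions $w_l$. On a small enough neighbourhood, the $dx_j$ and $dw_l$ generate $\Omega^1_{\cO/R}$, by Nakayama's lemma, and $t=\varepsilon\prod_jx_j^{N_j}$ with $\varepsilon\in\cO^\times$. Write $d\varepsilon/\varepsilon=\sum_jb_j\,dx_j+\sum_lc_l\,dw_l$. Since $dt=0$, we have
\begin{equation}\label{eq:rel}
\sum_{j\in J}(N_j+b_jx_j)\frac{dx_j}{x_j}+\sum_lc_l\,dw_l=0.
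\end{equation}
Fix $j_0\in J_v$, and shrink the neighbourhood so that $N_{j_0}+b_{j_0}x_{j_0}$ is a unit. Then the $d$ forms $dx_j/x_j$ ($j\neq j_0$) and $dw_l$ are a basis for the $1$-forms on $\Spec\cO[1/t]$ with logarithmic poles along the horizontal components. Their exterior product $\theta$ is therefore a volume form on $U\cap\Spec\cO$ with a simple pole along each of these components. Hence
\begin{equation}\label{eq:omega}
\omega=(\text{unit of }\cO)\cdot\prod_{j\in J}x_j^{\nu_j}\cdot\theta,
\end{equation}
where $\nu_j$ is as above for $j\in J_h$, and is some integer for $j\in J_v$.

\medskip{\em Step 2: a smoothening.} Given $e$, regard $\pi$ as a variable for a moment, and set
$$B=\cO[\pi,z_j^{\pm1}]_{j\in J}\Big/\Bigl(x_j-\pi^{e_j}z_j\ (j\in J),\ \ \varepsilon\prod_jz_j^{N_j}-1\Bigr).$$
We have $t=\pi^n$ in $B$, so that $B$ is an $R(n)$-algebra, and $\mu_n$ acts on it by $\pi\mapsto\zeta^{-1}\pi$ and $z_j\mapsto\zeta^{e_j}z_j$. The generic fiber of $\Spec B$ is $(U\cap\Spec\cO)\otimes_KK(n)$. Its special fiber is the hypersurface $\varepsilon\prod_jz_j^{N_j}=1$ in $\Spec(\cO/(x_j)_{j\in J})\times_k\Gm^J$, which is smooth of dimension $d$ because $N_{j_0}\neq0$ in $k$. In particular, $\pi$ and the $|J|+1$ equations of $B$ are part of a regular system of parameters of $\cO[\pi,z_j^{\pm1}]$ at each of their common zeros. Thus $\pi$ is not a zero-divisor in $B$, and $B$ is smooth over $R(n)$. It is finite over the subring $\cO[(x_j^n/t^{e_j})^{\pm1}]_{j\in J}$, since $z_j^n=x_j^n/t^{e_j}$. This subring defines a model of $U\cap\Spec\cO$, and $\Spec B$ is a smoothening of it. The set $A(C,e)$ is the tube of the inverse image of $C$ in this model.

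\medskip{\em Step 3: the volume.} The module $\Omega^1_{B/R(n)}$ is generated by the forms $dw_l$ and $dz_j/z_j=dx_j/x_j$, and we can omit $j=j_0$ by \eqref{eq:rel}. So $\theta$ generates $\Omega^d_{B/R(n)}$, and \eqref{eq:omega} shows that $\omega$ has order $\sum_j\nu_je_j$ along the entire special fiber. The part of this fiber over $C$ is $W\times_k\Gm^{J_h}$, where $W\subset C\times_k\Gm^{J_v}$ is given by $\varepsilon\prod_{j\in J_v}z_j^{N_j}=1$. Therefore,
$$\vol A(C,e)=[W](\LL-1)^{|J_h|}\prod_{j\in J}\LL^{-\nu_je_j}.$$
This has the required form, since the action on $W$ only depends on $e_v$.
\end{proof}

\begin{prop}\label{prop:rat}
Let $D=\sum_{i\in I}a_iE_i$ be an effective divisor with $a_i>0$ for all $i\in I_h$, and let $n>0$. Then the subsets $\{\ord_D=m\}$ of $\cY(S)$ are measurable in $U(F)$. If we set
$$G_D(u)=\sum_{m\geq0}\vol\{\ord_D=m\}\,u^m,\qquad Q_D(u)=\prod_{i\in I_h}(1-\LL^{-\nu_i}u^{a_i}),$$
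then $Q_D(u)G_D(u)$ lies in $\cM[u]$, and its value at $u=1$ does not depend on $D$.
\end{prop}
\begin{proof}
The set $\{\ord_D=m\}$ is the disjoint union of the finitely many sets $A(C,e)$ with $\sum_jN_je_j=n$ and $\sum_ja_je_j=m$. The first equation leaves finitely many possibilities for $(C,e_v)$, and imposes nothing on the horizontal entries of $e$. Summing the geometric series in these entries, we find that $Q_D(u)G_D(u)$ is the finite sum over $(C,e_v)$ of the polynomials
$$\gamma(C,e_v)\prod_{j\in J_v}u^{a_je_j}\prod_{j\in J_h}\LL^{-\nu_j}u^{a_j}\prod_{i\in I_h\setminus J_h}(1-\LL^{-\nu_i}u^{a_i}).$$
The coefficients $a_i$ disappear when we put $u=1$.
\end{proof}

\section{Birational invariance of the motivic zeta function}\label{sec:birat}
\subsection{Recovering the total volume}
Let $X$ be a connected smooth and proper $K$-scheme of dimension $d$ with a volume form $\omega$, and let $\cX$ be a proper model of $X$. Let $Z\neq X$ be a closed subset of $X$, and let $\fa$ be the ideal of its closure in $\cX$. For a given $n>0$, we set
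$$v_m=\vol\{\ord_{\fa}\geq m\},\qquad G_{\fa}(u)=\sum_{m\geq0}\vol\{\ord_{\fa}=m\}\,u^m.$$
Then $v_0=\vol X(F)$ is the coefficient of $T^n$ in $Z_{X,\omega}(T)$.

Consider the ideal $\fb=\fa+(y)$ on $\cX\times_R\A^1_R$. We apply Theorem \ref{thm:hironaka} to $\fb$ and to the open subscheme $(X\times_K\A^1_K)\setminus(Z\times\{0\})$, on which we take the volume form $\omega\wedge dy$. This gives an snc-extension $\cY$, on which $\fb$ defines a divisor $D=\sum_{i\in I}a_iE_i$. None of this depends on $n$.

\begin{lemma}\label{lemm:ineq}
We have $\nu_i>a_i>0$ for every $i\in I_h$.
\end{lemma}
\begin{proof}
The divisor $E=E_i\cap\cY_K$ maps into $Z\times\{0\}$, so that $a_i>0$. At the generic point of $E$, write $y=\varepsilon x^b$, where $x$ is an equation for $E$ and $\varepsilon$ is a unit. Then $b\geq a_i$, because $y\in\fb$, and
$$\omega\wedge dy=y\Bigl(b\,\frac{\omega\wedge dx}{x}+\omega\wedge\frac{d\varepsilon}{\varepsilon}\Bigr).$$
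The pullback of $\omega$ to $E$ is zero, since the image of $E$ in $X$ has dimension less than $d$. This means that $\omega\wedge dx$ is divisible by $x$. Hence $\omega\wedge dy$ has order at least $b$ along $E$, and $\nu_i\geq b+1$.
\end{proof}

We define
$$H(u)=(1-\LL u)\,Q_D(\LL u)=(1-\LL u)\prod_{i\in I_h}(1-\LL^{a_i-\nu_i}u^{a_i}).$$

\begin{prop}\label{prop:value}
The element $H(1)$ is invertible in $\cR$. For every $n>0$, the series $H(u)G_{\fa}(u)$ lies in $\cM[u]$, and its value at $u=1$ is $H(1)v_0$.
\end{prop}
\begin{proof}
The first assertion follows from Lemma \ref{lemm:ineq} and the equality $1-\LL=-\LL(1-\LL^{-1})$. Set $\Phi(u)=\sum_{m\geq0}v_mu^m$. By additivity of the volume,
\begin{equation}\label{eq:abel}
uG_{\fa}(u)=v_0-(1-u)\Phi(u).
\end{equation}
On $\cX\times_R\A^1_R$, the set $\{\ord_{\fb}\geq m\}$ equals $\{\ord_{\fa}\geq m\}\times\pi^mS$, so that it has volume $\LL^{1-m}v_m$ by Proposition \ref{prop:vol}\eqref{it:prod}. Moreover, $\{\ord_{\fb}=m\}=\{\ord_D=m\}$ by the valuative criterion of properness. Using Proposition \ref{prop:vol}\eqref{it:open}, we obtain in the same way
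$$uG_D(u)=\LL v_0-\LL(1-u)\Phi(\LL^{-1}u).$$
Proposition \ref{prop:rat} now implies that $(1-u)Q_D(u)\Phi(\LL^{-1}u)$ is a polynomial. Substituting $\LL u$ for $u$, we see that $P(u)=H(u)\Phi(u)$ is a polynomial. By \eqref{eq:abel},
$$uH(u)G_{\fa}(u)=H(u)v_0-(1-u)P(u),$$
and the right hand side is a polynomial with value $H(1)v_0$ at $u=1$.
\end{proof}

\subsection{Proof of the Main Theorem}
We use $f$ to identify a dense open subscheme $U$ of $X$ with one of $X'$; then $\omega=\omega'$ on $U$. Choose proper models $\cX$ and $\cX'$, and let $\fa$ and $\fa'$ be the ideals of the closures of $X\setminus U$ and $X'\setminus U$. Let $H(u)$ and $H'(u)$ be the corresponding polynomials from Proposition \ref{prop:value}.

Let $\Gamma$ be the schematic closure of $U$ in $\cX\times_R\cX'$. Theorem \ref{thm:hironaka}, applied to the product of $\fa\cO_\Gamma$ and $\fa'\cO_\Gamma$, yields an snc-extension of $U$ with proper morphisms to $\cX$ and $\cX'$ that are isomorphisms over $U$. From now on, the notations of Section \ref{sec:rat} refer to this snc-extension. The pullbacks of $\fa$ and $\fa'$ are invertible, because their product is; let $D$ and $D'$ be the divisors that they define. Both contain every horizontal component, since its generic fiber maps into $X\setminus U$ and into $X'\setminus U$. As $\omega$ pulls back to a regular form on the generic fiber, we have $\nu_i\geq1$ for all $i\in I_h$. Thus
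$$q=Q_D(1)=Q_{D'}(1)=\prod_{i\in I_h}(1-\LL^{-\nu_i})$$
is invertible in $\cR$.

Now fix $n>0$, and let $v_0$ and $v_0'$ be the coefficients of $T^n$ in $Z_{X,\omega}(T)$ and $Z_{X',\omega'}(T)$. By properness, $\{\ord_{\fa}=m\}$ and $\{\ord_D=m\}$ are the same subset of $U(F)$, so that $G_{\fa}=G_D$ by Proposition \ref{prop:vol}\eqref{it:open}. Likewise, $G_{\fa'}=G_{D'}$. By Proposition \ref{prop:rat}, the polynomials $Q_DG_{\fa}$ and $Q_{D'}G_{\fa'}$ take the same value $c$ at $u=1$. In the identity
$$H\cdot(Q_DG_{\fa})=Q_D\cdot(HG_{\fa}),$$
all four factors are polynomials, by Proposition \ref{prop:value}. Evaluating at $u=1$, and doing the same for $X'$, we get
$$H(1)\,c=q\,H(1)\,v_0,\qquad H'(1)\,c=q\,H'(1)\,v_0'$$
in $\cM$. Hence $q\,H(1)H'(1)(v_0-v_0')=0$. Since $q$, $H$ and $H'$ do not depend on $n$, it follows that
$$q\,H(1)H'(1)\bigl(Z_{X,\omega}(T)-Z_{X',\omega'}(T)\bigr)=0$$
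in $\cM\llbr T\rrbr$. The factor $q\,H(1)H'(1)$ is invertible in $\cR$, which proves the theorem.\qed

\end{document}
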